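\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\defi}{\mathrel{\mathop:}=}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Zh}{\mathfrak{Z}}
\newcommand{\Logic}{\mathcal{L}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\Borel}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\seplmp}{\mathcal{S}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\lmp}[1]{\mathbb{#1}}
\newcommand{\leb}{\mathfrak{m}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\nonN}{\operatorname{non}(\mathcal{N})}
\newcommand{\ZFC}{\mathit{ZFC}}
\newcommand{\sbq}{\subseteq}
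\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\cf}{cf}

\title{The Range of the Zhou Ordinal of Labelled Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  On a labelled Markov process (LMP), state bisimilarity is reached from event
  bisimilarity by transfinite iteration of an operator due to C.~Zhou. The
  number of steps needed is the \emph{Zhou ordinal} of the process. Moroni and
  S\'anchez Terraf proved that the supremum of the Zhou ordinals of LMPs over
  separable metrizable spaces lies between $\omega_1$ and $\cont^+$. They asked
  whether it is a cardinal, and whether such a process can, at least
  consistently, have an ordinal above $\omega_1$. We prove in $\ZFC$ that the
  Zhou ordinals of these processes are exactly the ordinals less than $\cont^+$.
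  This follows from a characterization of the sequences of relations that the
  iteration can induce on a subspace. Without separability, every ordinal
  occurs. More precisely, for an infinite cardinal $\kappa$, the LMPs with at
  most $\kappa$ states realize exactly the ordinals below $\kappa^+$ if some set
  of reals of size at most $\kappa$ is not Lebesgue null, and only the ordinal
  $0$ otherwise. One label suffices in all the constructions.
\end{abstract}

\section{Introduction}\label{sec:intro}

A basic question about any kind of process is when two of its states behave in
the same way. For discrete probabilistic systems the standard answer is the
bisimilarity of Larsen and Skou \cite{LS}. For \emph{labelled Markov processes
(LMP)} \cite{DEP}, whose states form a measurable space, that notion splits in
two. \emph{State} bisimilarity keeps the relational form of the original
definition. \emph{Event} bisimilarity \cite{coco} is defined through
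sub-$\sigma$-algebras, and it always coincides with equivalence under the modal
logic $\Logic$ with formulas
\[
  \phi \defi \top \mid \phi_1\land\phi_2 \mid \langle a\rangle_{>q}\phi,
\]
where $a$ is a label and $q\in[0,1]$ is rational.

The two notions agree over analytic state spaces \cite{DEP,coco}, and Pachl and
S\'anchez Terraf \cite{PST} extended the categorical form of this result to
universally measurable spaces. In general they differ, as S\'anchez Terraf
\cite{ST} showed by means of two extensions of Lebesgue measure to a
nonmeasurable set. Zhou \cite{Zhou} proved that state bisimilarity can
nevertheless be recovered from event bisimilarity by iterating an operator
$\Op$, and that infinitely many steps may be required.

Moroni and S\'anchez Terraf \cite{MST} called the number of steps the \emph{Zhou
ordinal} $\Zh(\lmp{S})$ of the process $\lmp{S}$. They studied its supremum
$\Zh(\seplmp)$ over the class $\seplmp$ of \emph{separable} LMPs, those whose
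state space is a separable metrizable space with its Borel sets. Their main
result is that $\Zh(\seplmp)$ is a limit ordinal of uncountable cofinality, and
it yields
\[
  \omega_1\leq\Zh(\seplmp)\leq\cont^+,\qquad\text{where }\cont=2^{\aleph_0}.
\]
They also realized every countable ordinal by a separable process, and
$\omega_1$ by a process that is separable under Martin's Axiom and the negation
of the Continuum Hypothesis. They left open whether $\Zh(\seplmp)$ is a
(regular) cardinal, and whether it is consistent that some separable process has
Zhou ordinal at least $\omega_1+1$. Their later papers \cite{MST2,MST3} deal
with other aspects of bisimilarity, and to our knowledge these questions have
remained open.

In this paper we answer both questions in $\ZFC$. The Zhou ordinals of separable
LMPs are exactly the ordinals below $\cont^+$, and so $\Zh(\seplmp)=\cont^+$
(Theorem~\ref{th:main}). In fact the whole iteration can be prescribed: every
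sequence of equivalence relations on a separable space that meets some evident
necessary conditions is the restriction of the sequence of iterates of $\Op$ in
a separable process (Theorem~\ref{th:realization}). We also determine the Zhou
ordinals of arbitrary LMPs with at most $\kappa$ states, for each infinite
cardinal $\kappa$ (Theorem~\ref{th:spectrum}). In particular, every ordinal is
the Zhou ordinal of some LMP.

From \cite{ST,MST} we take the idea of delaying the separation of two states
until a nonmeasurable set becomes available as a test. In the examples of
\cite{MST} the states are arranged in measurable levels, and a limit level
consults the earlier ones along a cofinal $\omega$-sequence. That method stops
at the first level of uncountable cofinality. Our levels are instead disjoint
sets of full outer measure, so that a single transition consults up to $\cont$
of them. The ordinals enter only in the choice of the set of states, and not in
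the formula for the kernel, which makes separability and measurability
automatic.

Section~\ref{sec:prelim} reviews the background, and Section~\ref{sec:iterates}
collects the restrictions that the iterates of $\Op$ must obey. The separable
processes are built in Section~\ref{sec:separable}.
Section~\ref{sec:example} gives a second construction, which has no bound on its
length but is not separable in general. Section~\ref{sec:conclusion} discusses
what remains open.

\section{Preliminaries}\label{sec:prelim}

Let $(S,\Sigma)$ be a measurable space. A \emph{subspace} is a subset $X\sbq S$
with the $\sigma$-algebra $\{A\cap X\mid A\in\Sigma\}$. The space is
\emph{separable} if $\Sigma$ is countably generated and separates points or,
equivalently, if it is isomorphic to a subspace of $[0,1]$
\cite[Prop.~12.1]{Kechris}. A separable space has at most $\cont$ points, and
its singletons are measurable. Separability passes to subspaces, finite products
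and countable sums.

Given a symmetric relation $R$ on $S$, a set $A$ is \emph{$R$-closed} if
$s\in A$ and $s\mathrel{R}t$ imply $t\in A$. We write $\Sigma(R)$ for the
$\sigma$-algebra of $R$-closed members of $\Sigma$. Given a family $\Fam$ of
subsets of $S$, we write $\Rel(\Fam)$ for the relation of belonging to the same
members of $\Fam$. If $\Fam=\{F_n\mid n\in\omega\}$ is countable, then
\begin{equation}\label{eq:code}
  f_\Fam\defi\sum_{n\in\omega}3^{-n-1}\chi_{F_n}\colon S\to[0,\tfrac12]
\end{equation}
is $\sigma(\Fam)$-measurable, and its nonempty fibers are the
$\Rel(\Fam)$-classes.

\begin{definition}
  A \emph{Markov kernel} on $(S,\Sigma)$ is a map
  $\tau\colon S\times\Sigma\to[0,1]$ that is a measurable function of its first
  argument and a subprobability measure in its second. An \emph{LMP} is a triple
  $\lmp{S}=(S,\Sigma,\{\tau_a\mid a\in L\})$, where $L$ is a countable set of
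  \emph{labels} and each $\tau_a$ is a Markov kernel on $(S,\Sigma)$. It is
  \emph{separable} if $(S,\Sigma)$ is. When there is only one label we write
  $(S,\Sigma,\tau)$.
\end{definition}

\begin{definition}
  Let $\lmp{S}$ be an LMP. For $\Lambda\sbq\Sigma$, let $\Rel^T(\Lambda)$ relate
  $s$ and $t$ when $\tau_a(s,A)=\tau_a(t,A)$ for all $a\in L$ and $A\in\Lambda$.
  \begin{enumerate}
  \item A \emph{state bisimulation} is a symmetric relation $R$ with
    $R\sbq\Rel^T(\Sigma(R))$. \emph{State bisimilarity} $\sim_s$ is the union of
    all state bisimulations.
  \item A $\sigma$-algebra $\Lambda\sbq\Sigma$ is \emph{stable} if
    $\tau_a(\cdot,A)$ is $\Lambda$-measurable for all $a\in L$ and
    $A\in\Lambda$. \emph{Event bisimilarity} $\sim_e$ is the union of the
    relations $\Rel(\Lambda)$ with $\Lambda$ stable.
  \end{enumerate}
\end{definition}

Formulas of $\Logic$ are interpreted by $\sem{\top}=S$,
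$\sem{\phi\land\psi}=\sem{\phi}\cap\sem{\psi}$ and
$\sem{\langle a\rangle_{>q}\phi}=\{s\mid\tau_a(s,\sem{\phi})>q\}$. These sets
form a countable family $\sem{\Logic}\sbq\Sigma$, and we put
$\Sigma_0\defi\sigma(\sem{\Logic})$.

\begin{theorem}[{\cite[Prop.~5.5 and Cor.~5.6]{coco}}]\label{th:logic}
  In every LMP, $\Sigma_0$ is the least stable $\sigma$-algebra, and
  ${\sim_e}=\Rel(\Sigma_0)=\Rel(\sem{\Logic})$.
\end{theorem}

A subset of a probability space is \emph{thick} if it meets every measurable set
of positive measure, that is, if it has full outer measure. We will repeatedly
use the following consequence of the definition: \emph{two measurable sets that
agree on a thick set differ by a null set}. It underlies the classical
restriction of a measure to a thick subspace \cite[\S17]{Halmos}.

Let $I\defi(0,1)$, and let $\nonN$ be the least cardinality of a set of reals
that is not Lebesgue null. Thus $\aleph_1\leq\nonN\leq\cont$. The next lemma is
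a standard variant of the Luzin--Sierpi\'nski partition of an interval into
$\cont$ thick sets \cite{LuzinSierpinski}.

\begin{lemma}\label{lem:thick}
  Let $\nonN\leq\kappa\leq\cont$. There are a subspace $(Y,\Borel)$ of $I$ with
  $|Y|=\kappa$ and a nonatomic probability measure $\leb$ on it such that, for
  every nonempty set $J$ with $|J|\leq\kappa$, there is a map $g\colon Y\to J$
  for which $g^{-1}(j)$ is thick for all $j\in J$.
\end{lemma}
\begin{proof}
  We first find $\cont$ pairwise disjoint subsets of $I$ of size $\nonN$ that
  are thick for Lebesgue measure. Suppose that $\nonN=\cont$. List in order type
  $\cont$ the pairs $(K,\xi)$ where $K\sbq I$ is compact of positive measure and
  $\xi<\cont$. Since each $K$ has $\cont$ points, we can recursively choose
  distinct points $y_{K,\xi}\in K$. For each $\xi$, take the set of all the
  points $y_{K,\xi}$.

  Suppose now that $\nonN<\cont$. Let $H$ be the subgroup of $\mathbb{R}$
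  generated by $\mathbb{Q}$ and a nonnull set of size $\nonN$. If $B$ is a Borel
  set of positive measure, then $B+\mathbb{Q}$ is conull, so it meets $H$, and
  hence $B$ meets $H$. By translation invariance, $B$ meets every coset of $H$.
  There are $\cont$ cosets because $|H|=\nonN<\cont$, and we take their
  intersections with $I$.

  Let $Y$ be the union of $\kappa$ of these sets. For Borel $B\sbq I$, let
  $\leb(B\cap Y)$ be the Lebesgue measure of $B$. This is a well-defined
  nonatomic probability measure, and each of the $\kappa$ pieces is thick for
  it. Any surjection from the set of pieces onto $J$ induces a suitable $g$.
\end{proof}

\section{The iterates of $\Op$}\label{sec:iterates}

Fix an LMP $\lmp{S}=(S,\Sigma,\{\tau_a\mid a\in L\})$. Zhou's operator is
$\Op(R)\defi\Rel^T(\Sigma(R))$. Its iterates are the equivalence relations
\[
  R_0\defi{\sim_e},\qquad R_{\alpha+1}\defi\Op(R_\alpha),\qquad
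  R_\lambda\defi\bigcap_{\alpha<\lambda}R_\alpha\quad(\lambda\text{ limit}).
\]

\begin{theorem}[{\cite[Thms.~3.4 and 4.1]{Zhou}, \cite[Sect.~3]{MST}}]
  \label{th:known}
  We have $R_0=\Rel^T(\Sigma_0)$. The sequence $(R_\alpha)$ is decreasing, and
  it is eventually constant with value $\sim_s$.
\end{theorem}

\begin{definition}[\cite{MST}]
  The \emph{Zhou ordinal} $\Zh(\lmp{S})$ is the least $\alpha$ such that
  $R_\alpha={\sim_s}$ or, equivalently, such that $R_{\alpha+1}=R_\alpha$. For a
  class of processes, $\Zh$ denotes the supremum of their Zhou ordinals, or
  $\infty$ if these are unbounded.
\end{definition}

The number of states restricts the Zhou ordinal in two ways. The first is the
counting bound already used in \cite{MST}.

\begin{lemma}\label{lem:upper}
  If $\kappa$ is infinite and $|S|\leq\kappa$, then $\Zh(\lmp{S})<\kappa^+$.
\end{lemma}
\begin{proof}
  The sets $R_\alpha\setminus R_{\alpha+1}$ for $\alpha<\Zh(\lmp{S})$ are
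  nonempty, pairwise disjoint subsets of $S\times S$.
\end{proof}

\begin{proposition}\label{prop:small}
  If $\sim_e$ has fewer than $\nonN$ classes, then $\Zh(\lmp{S})=0$.
\end{proposition}
\begin{proof}
  Let $f\defi f_{\sem{\Logic}}$ be as in \eqref{eq:code}. The $R_0$-classes are
  the nonempty fibers of $f$, so they belong to $\Sigma_0$, and $|f(S)|<\nonN$.

  We claim that every finite measure $\mu$ on $\Sigma$ is concentrated on
  countably many $R_0$-classes. Otherwise the image of $\mu$ under $f$ has a
  nonzero nonatomic part. Normalize that part to a probability measure $\nu$.
  The distribution function $F$ of $\nu$ carries $\nu$ to Lebesgue measure on
  $[0,1]$. The set $F(f(S))$ has size less than $\nonN$, so it is contained in a
  Lebesgue null Borel set $B$. Hence $\nu(F^{-1}(B))=0$. The complement of
  $F^{-1}(B)$ is disjoint from $f(S)$, so it is $\nu$-null as well. This
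  contradiction proves the claim.

  Now let $s\mathrel{R_0}t$, $a\in L$ and $A\in\Sigma(R_0)$. By the claim,
  $\tau_a(s,\cdot)+\tau_a(t,\cdot)$ is concentrated on a countable union $U$ of
  $R_0$-classes. Then $A\cap U$ is also such a union, so it lies in $\Sigma_0$.
  Since $R_0=\Rel^T(\Sigma_0)$,
  \[
    \tau_a(s,A)=\tau_a(s,A\cap U)=\tau_a(t,A\cap U)=\tau_a(t,A).
  \]
  Therefore $R_1=R_0$.
\end{proof}

We turn to the restrictions on the relations themselves.

\begin{definition}\label{def:admissible}
  Let $(X,\X)$ be a measurable space. A sequence $(E_\alpha)$ of equivalence
  relations on $X$, indexed by the ordinals, is \emph{admissible} if:
  \begin{enumerate}
  \item[(A1)] it is decreasing, and $E_\lambda=\bigcap_{\alpha<\lambda}E_\alpha$
    for limit $\lambda$;
  \item[(A2)] each $E_\alpha$ equals $\Rel(\Fam_\alpha)$ for some
    $\Fam_\alpha\sbq\X$, and $\Fam_0$ can be taken countable;
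  \item[(A3)] there is $\beta<\cont^+$ such that $E_\alpha=E_\beta$ for all
    $\alpha\geq\beta$.
  \end{enumerate}
  The least $\beta$ as in (A3) is the \emph{length} of the sequence.
\end{definition}

\begin{lemma}\label{lem:necessary}
  If $\lmp{S}$ is separable and $X$ is a subspace of $S$, then the sequence
  $(R_\alpha\rest X)$ is admissible.
\end{lemma}
\begin{proof}
  Admissibility passes to subspaces, so we may assume that $X=S$.
  Theorem~\ref{th:known} and Lemma~\ref{lem:upper} give (A1) and (A3). For (A2),
  take $\Fam_0\defi\sem{\Logic}$. Let $\Fam_{\alpha+1}$ consist of the sets
  $\{s\mid\tau_a(s,A)>q\}$ with $a\in L$, $q\in\mathbb{Q}$ and
  $A\in\Sigma(R_\alpha)$, and take unions at limits.
\end{proof}

In both of our constructions, event bisimilarity will be computed as follows.

\begin{lemma}\label{lem:R0}
  Let $(S,\Sigma,\tau)$ be an LMP with one label, and let $K$ relate $s$ and $t$
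  when $\tau(s,S)=\tau(t,S)$. If $K\sbq\Rel(\Lambda)$ for some stable
  $\sigma$-algebra $\Lambda$, then $R_0=K$.
\end{lemma}
\begin{proof}
  We have $K\sbq\Rel(\Lambda)\sbq R_0=\Rel^T(\Sigma_0)\sbq K$.
\end{proof}

\section{The Zhou ordinal of separable processes}\label{sec:separable}

Our aim is the converse of Lemma~\ref{lem:necessary}. Fix a nonempty separable
space $(X,\X)$ and an admissible sequence $(E_\alpha)$ on it, of length $\beta$.
Let
\[
  \kappa\defi\max\{|X|,|\beta|,\nonN\}\leq\cont,
\]
and take $(Y,\Borel,\leb)$ from Lemma~\ref{lem:thick} for this $\kappa$.

Let $P\defi Y^{<\omega}$ be the sum of the measurable spaces $Y^n$ for
$n\in\omega$. We regard $P$ as a tree whose root is the empty sequence
$\emptyset$ and in which the \emph{children} of a node $p$ are the nodes
$p\cat y$ with $y\in Y$. A state will be a pair $(x,p)\in X\times P$, and a
transition will keep $x$ and move $p$ to a random child. Only some pairs will be
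states, and we select them by attaching a type to each node other than the root.

A \emph{type} is a pair $(\gamma,C)$, where $C$ is a nonempty subset of $X$ and
$\gamma$ is either an ordinal less than $\beta$ or a symbol $\infty$, taken to
be greater than every ordinal. The intended meaning is that the states over a
node of type $(\gamma,C)$ form a copy of $C$, and that they remain related
through stage $\gamma$ and no longer. Define the sets of types
\begin{align*}
  J_{\mathrm{root}}&\defi\{(\gamma,C)\mid\gamma<\beta,\ C\in X/E_{\gamma+1}\}
     \cup\{(\infty,C)\mid C\in X/E_\beta\},\\
  J_{(\gamma,C)}&\defi\{(\delta,C)\mid\delta<\gamma\}
     \cup\{(\infty,\{x\})\mid x\in C\}\qquad(\gamma<\beta),\\
  J_{(\infty,C)}&\defi\{(\infty,C)\}.
\end{align*}
Each of them is nonempty and has size at most $\kappa$. For each such set $J$,
fix a map $g_J\colon Y\to J$ with thick fibers. We assign types by recursion on
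the length of the node: $p\cat y$ has type $g_J(y)$, where $J=J_{\mathrm{root}}$
if $p=\emptyset$, and $J=J_{(\gamma,C)}$ if $p$ has type $(\gamma,C)$. Thus
every type in $J$ is carried by a thick set of children of $p$.

Write $(r(p),X_p)$ for the type of $p\neq\emptyset$, and put
$X_\emptyset\defi X$. No measurability of these assignments will be needed. For
every $p$ and every $x\in X_p$, the relevant set $J$ contains a type
$(\infty,C)$ with $x\in C$. Consequently,
\begin{equation}\label{eq:thick}
  x\in X_p\implies\{y\in Y\mid x\in X_{p\cat y}\}\text{ is thick}.
\end{equation}
The state space $(S,\Sigma)$ is the subspace
\[
  S\defi\{(x,p)\in X\times P\mid x\in X_p\}
\]
of the product $X\times P$. It is separable and has at most $\kappa$ points.

The total mass of a transition will reveal the node and, at the root, the
$E_0$-class. Let $k$ be a Borel injection of $\bigcup_{n\geq1}I^n$ into
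$(0,\frac12)$, let $\Fam_0$ be a countable family as in (A2), and define the
measurable function $h\colon X\times P\to(0,1]$ by
\[
  h(x,p)\defi
  \begin{cases}
    \frac12+f_{\Fam_0}(x) & \text{if }p=\emptyset,\\
    k(p) & \text{otherwise.}
  \end{cases}
\]
For measurable $M\sbq X\times P$, let
$M[x,p]\defi\{y\in Y\mid(x,p\cat y)\in M\}\in\Borel$. For $(x,p)\in S$, set
\begin{equation}\label{eq:kernel}
  \tau\bigl((x,p),M\cap S\bigr)\defi h(x,p)\cdot\leb(M[x,p]).
\end{equation}

\begin{lemma}\label{lem:is-lmp}
  $\lmp{S}\defi(S,\Sigma,\tau)$ is an LMP. Two of its states $(x,p)$ and
  $(x',p')$ are $R_0$-related if and only if either $p=p'\neq\emptyset$, or
  $p=p'=\emptyset$ and $x\mathrel{E_0}x'$.
\end{lemma}
\begin{proof}
  If $M\cap S=M'\cap S$, then $M[x,p]$ and $M'[x,p]$ agree on the thick set in
  \eqref{eq:thick}, so $\tau$ is well defined. Every disjoint sequence in
  $\Sigma$ is the trace of a disjoint sequence of measurable subsets of
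  $X\times P$. Hence $\tau((x,p),\cdot)$ is a measure, and its total mass is
  $h(x,p)\leq1$. Since the map $(x,p,y)\mapsto(x,p\cat y)$ is measurable,
  Fubini's theorem shows that the right-hand side of \eqref{eq:kernel} is a
  measurable function of $(x,p)$.

  The condition in the statement is equivalent to $h(x,p)=h(x',p')$, so it
  describes the relation $K$ of Lemma~\ref{lem:R0}. Let $\Lambda$ be the
  $\sigma$-algebra of all sets
  \[
    A=(B\times\{\emptyset\})\cup\bigl((X\times Q)\cap S\bigr),
  \]
  where $B\in\X(E_0)$ and $Q\sbq P\setminus\{\emptyset\}$ is measurable. Clearly
  $K\sbq\Rel(\Lambda)$. For $A$ as above,
  \[
    \tau((x,p),A)=h(x,p)\cdot\leb(\{y\mid p\cat y\in Q\}).
  \]
  Both factors are $\Lambda$-measurable on $S$, the second because it is a
  measurable function of $p$ alone. So $\Lambda$ is stable, and
  Lemma~\ref{lem:R0} applies.
\end{proof}

In particular, no $R_\alpha$ relates states over different nodes. It therefore
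suffices to compute the relations $R^p_\alpha$ on $X_p$ given by
\[
  x\mathrel{R^p_\alpha}x'\iff(x,p)\mathrel{R_\alpha}(x',p).
\]
The next lemma describes the passage from the children of a node to the node
itself.

\begin{lemma}\label{lem:step}
  Let $p\in P$ and $x,x'\in X_p$, and let $\alpha$ be an ordinal.
  \begin{enumerate}
  \item\label{it:link} Suppose that $x\mathrel{R^p_0}x'$, and that for a thick
    set of $y\in Y$ we have $x,x'\in X_{p\cat y}$ and
    $x\mathrel{R^{p\cat y}_\alpha}x'$. Then $(x,x')\in R^p_{\alpha+1}$.
  \item\label{it:split} Suppose that $B\in\X$ contains $x$ but not $x'$, and
    that $B\cap X_{p\cat y}$ is $R^{p\cat y}_\alpha$-closed for every $y\in Y$.
    Then $(x,x')\notin R^p_{\alpha+1}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (\ref{it:link}) Let $M\sbq X\times P$ be measurable, with $M\cap S$ closed
  under $R_\alpha$. For $y$ in the given thick set, $(x,p\cat y)$ and
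  $(x',p\cat y)$ are $R_\alpha$-related states, so both or neither lie in $M$.
  Hence $\leb(M[x,p])=\leb(M[x',p])$. Since also $h(x,p)=h(x',p)$, the states
  $(x,p)$ and $(x',p)$ give the same mass to $M\cap S$.

  (\ref{it:split}) The set $M\defi B\times\{p\cat y\mid y\in Y\}$ is measurable,
  and $M\cap S$ is $R_\alpha$-closed. We have $M[x,p]=Y$ and
  $M[x',p]=\emptyset$. So $(x,p)$ gives positive mass to $M\cap S$, while
  $(x',p)$ gives it none.
\end{proof}

We can now check that the types have their intended meaning.

\begin{lemma}\label{lem:inner}
  Let $p\neq\emptyset$. Then $R^p_\alpha$ is the total relation on $X_p$ if
  $\alpha\leq r(p)$, and it is the identity on $X_p$ if $\alpha>r(p)$.
\end{lemma}
\begin{proof}
  We use induction on $\alpha$, for all $p$ at once. The case $\alpha=0$ is in
  Lemma~\ref{lem:is-lmp}, and the limit case follows by taking intersections.
  Assume the statement for $\alpha$.

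  Suppose that $\alpha+1\leq r(p)$. A thick set of children of $p$ have type
  $(\alpha,X_p)$ if $r(p)<\infty$, and all of them have type $(\infty,X_p)$ if
  $r(p)=\infty$. At those children $R^{p\cat y}_\alpha$ is the total relation on
  $X_p$. So $R^p_{\alpha+1}$ is total by Lemma~\ref{lem:step}(\ref{it:link}).

  Suppose that $r(p)\leq\alpha$. For each $y$, either $X_{p\cat y}$ is a
  singleton or $r(p\cat y)<r(p)\leq\alpha$. In both cases $R^{p\cat y}_\alpha$
  is the identity. Lemma~\ref{lem:step}(\ref{it:split}) with $B=\{x\}$ now
  separates any two distinct $x,x'\in X_p$ at stage $\alpha+1$.
\end{proof}

\begin{lemma}\label{lem:root}
  $R^\emptyset_\alpha=E_\alpha$ for every ordinal $\alpha$.
\end{lemma}
\begin{proof}
  The case $\alpha=0$ is in Lemma~\ref{lem:is-lmp}, and by (A1) the limit stages
  follow from the earlier ones. It remains to prove that
  $R^\emptyset_{\alpha+1}=E_{\alpha+1}$ for every $\alpha$.

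  Let $x$ and $x'$ belong to the same $E_{\alpha+1}$-class $C$. Then
  $x\mathrel{R^\emptyset_0}x'$. The set $J_{\mathrm{root}}$ contains
  $(\alpha,C)$ if $\alpha<\beta$, and it contains $(\infty,C)$ if
  $\alpha\geq\beta$. A thick set of children $p$ of the root have this type, and
  $x\mathrel{R^p_\alpha}x'$ holds for all of them by Lemma~\ref{lem:inner}.
  Lemma~\ref{lem:step}(\ref{it:link}) gives
  $(x,x')\in R^\emptyset_{\alpha+1}$.

  Conversely, let $(x,x')\notin E_{\alpha+1}$. By (A2), taking a complement if
  necessary, there is an $E_{\alpha+1}$-closed set $B\in\X$ that contains $x$
  but not $x'$. Let $p$ be a child of the root. If $r(p)<\alpha$, then
  $R^p_\alpha$ is the identity. If $r(p)\geq\alpha$, then $X_p$ is a class of
  $E_{r(p)+1}$ or of $E_\beta$. It then lies within one $E_{\alpha+1}$-class,
  and so it is contained in $B$ or disjoint from $B$. In either case
  $B\cap X_p$ is $R^p_\alpha$-closed, and Lemma~\ref{lem:step}(\ref{it:split})
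  gives $(x,x')\notin R^\emptyset_{\alpha+1}$.
\end{proof}

\begin{theorem}\label{th:realization}
  Let $(E_\alpha)$ be a sequence of equivalence relations on a nonempty
  separable space $(X,\X)$. The following are equivalent:
  \begin{enumerate}
  \item\label{it:adm} $(E_\alpha)$ is admissible.
  \item\label{it:real} $(X,\X)$ is a subspace of a separable LMP $\lmp{S}$ in
    which $R_\alpha\rest X=E_\alpha$ for all $\alpha$.
  \end{enumerate}
  If they hold and $\beta$ is the length of the sequence, then $\lmp{S}$ can be
  chosen with one label, with at most $\max\{|X|,|\beta|,\nonN\}$ states, with
  $X\in\Sigma(\sim_e)$, and with $\Zh(\lmp{S})=\beta$.
\end{theorem}
\begin{proof}
  Lemma~\ref{lem:necessary} shows that (\ref{it:real}) implies (\ref{it:adm}).
  For the converse, take the process constructed above and identify $X$ with
  $X\times\{\emptyset\}$. This set is measurable and $R_0$-closed, and
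  $R_\alpha\rest X=E_\alpha$ by Lemma~\ref{lem:root}.

  If $\alpha<\beta$, then $E_\alpha\neq E_\beta$ and hence
  $R_\alpha\neq R_\beta$. So $\Zh(\lmp{S})\geq\beta$. On the other hand,
  $R^p_\beta=R^p_{\beta+1}$ for every $p$. At the root this holds because
  $E_\beta=E_{\beta+1}$. At the other nodes it follows from
  Lemma~\ref{lem:inner}, because $r(p)<\beta$ or $r(p)=\infty$. Therefore
  $\Zh(\lmp{S})=\beta$.
\end{proof}

For instance, let $E$ be an equivalence relation on $[0,1]$ whose classes are
Borel. Then $[0,1]$ is a measurable subspace of a separable LMP in such a way
that event bisimilarity is total on $[0,1]$, while state bisimilarity restricts
to $E$. Our main result comes from the sequences that isolate one point at each
step.

\begin{theorem}\label{th:main}
  An ordinal $\beta$ is the Zhou ordinal of a separable LMP if and only if
  $\beta<\cont^+$. In that case the LMP can be chosen with one label and at most
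  $\max\{|\beta|,\nonN\}$ states. In particular, $\Zh(\seplmp)=\cont^+$.
\end{theorem}
\begin{proof}
  Necessity follows from Lemma~\ref{lem:upper}. Let $\beta<\cont^+$. Choose a
  subspace $X$ of $[0,1]$ and a bijection $\rho\colon X\to\beta+1$, and define
  \[
    x\mathrel{E_\alpha}x'\iff\min\{\rho(x),\alpha\}=\min\{\rho(x'),\alpha\}.
  \]
  Condition (A1) is clear. Condition (A2) holds with
  $\Fam_\alpha=\{\{x\}\mid\rho(x)<\alpha\}$. Finally, $E_\beta$ is the identity,
  while for $\alpha<\beta$ the relation $E_\alpha$ identifies
  $\rho^{-1}(\alpha)$ and $\rho^{-1}(\beta)$. So the sequence is admissible of
  length $\beta$, and Theorem~\ref{th:realization} applies.
\end{proof}

\begin{note}
  In the last proof $f_{\Fam_0}=0$, so the function $h$ does not depend on
  $\beta$. Formula~\eqref{eq:kernel}, with Lebesgue measure, defines one LMP on
  the standard Borel space $[0,1]\times I^{<\omega}$. All the processes in
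  Theorem~\ref{th:main} are obtained by restricting this single LMP to
  subspaces.
\end{note}

\section{The nonseparable example}\label{sec:example}

The previous construction gives every node its own total mass, so it cannot
handle more than $\cont$ nodes. In this section we construct, for an arbitrary
ordinal $\beta$, an LMP $\lmp{T}(\beta)$ with Zhou ordinal $\beta$. Each state
will carry a sequence of ordinals, and the relation $R_\alpha$ will detect those
terms of the sequence that are less than $\alpha$. At limits of countable
cofinality we use cofinal sequences, as in \cite[Sect.~5]{MST}. At limits of
uncountable cofinality we use the fact that the tails generate a countably
complete filter.

For $b,b'\colon\omega\to\beta+1$ and an ordinal $\alpha$, define
\[
  b\equiv_\alpha b'\iff
  \forall n\in\omega\ \ \min\{b(n),\alpha\}=\min\{b'(n),\alpha\}.
\]
These equivalence relations decrease with $\alpha$ and satisfy (A1). Write
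$\bar\delta$ for the constant sequence with value $\delta$. For each
$\gamma\leq\beta$ we define a set of sequences $D_\gamma$:
\begin{itemize}
\item $D_0\defi\{\bar0\}$, and $D_{\delta+1}\defi\{\bar\delta\}$.
\item If $\cf(\gamma)=\omega$, fix a strictly increasing sequence
  $(\gamma_n)_{n\in\omega}$ cofinal in $\gamma$, and let $D_\gamma$ consist of
  its tails $(\gamma_{j+n})_{n\in\omega}$ for $j\in\omega$.
\item If $\cf(\gamma)>\omega$, let
  $D_\gamma\defi\{(\gamma,\delta,\delta,\dots)\mid\delta<\gamma\}$.
\end{itemize}
In the last case, a subset of $D_\gamma$ is \emph{$\gamma$-large} if it contains
$(\gamma,\delta,\delta,\dots)$ for all sufficiently large $\delta<\gamma$. In
the other cases, the only $\gamma$-large set is $D_\gamma$. In all cases the
$\gamma$-large sets are nonempty and closed under countable intersections. Put
\[
  D\defi\{\bar\beta\}\cup\bigcup_{\gamma\leq\beta}D_\gamma,\qquad
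  \widetilde D_\gamma\defi
  \{b\in D\mid b\equiv_\gamma d\text{ for some }d\in D_\gamma\}.
\]
Note that $|D|\leq\max\{|\beta|,\aleph_0\}$.

\begin{lemma}\label{lem:sequences}
  Let $0<\gamma\leq\beta$.
  \begin{enumerate}
  \item\label{it:high} If $\alpha<\gamma$, every $\gamma$-large set contains a
    sequence whose terms are all at least $\alpha$.
  \item\label{it:apart} If $0<\gamma'\leq\beta$ and $\gamma'\neq\gamma$, then
    $D_{\gamma'}\setminus\widetilde D_\gamma$ is $\gamma'$-large.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Item~\ref{it:high} is immediate in each of the three cases. For
  item~\ref{it:apart}, observe that the three cases produce, respectively,
  constant sequences, strictly increasing sequences, and sequences whose first
  term exceeds the second. Within each case, a member of $D_\gamma$ determines
  $\gamma>0$. Hence $D_\gamma\cap D_{\gamma'}=\emptyset$.

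  If $\gamma$ is a successor or has cofinality $\omega$, all terms of the
  members of $D_\gamma$ are less than $\gamma$. Then
  $\widetilde D_\gamma=D_\gamma$, and we are done. If $\cf(\gamma)>\omega$, the
  members of $\widetilde D_\gamma$ have the form $(\eta,\delta,\delta,\dots)$
  with $\delta<\gamma\leq\eta$. Such a sequence lies in $D_{\gamma'}$ only if
  $\cf(\gamma')>\omega$ and $\gamma'=\eta>\gamma$. In that case
  $D_{\gamma'}\setminus\widetilde D_\gamma$ contains
  $(\gamma',\delta,\delta,\dots)$ whenever $\gamma\leq\delta<\gamma'$.
\end{proof}

Take $(Y,\Borel,\leb)$ from Lemma~\ref{lem:thick} with $\kappa=\nonN$. Fix a
thick set $V\sbq Y$ with thick complement, a partition of $Y$ into measurable
sets $Y_n$ ($n\in\omega$) of positive measure, and a measurable injection
$h\colon Y\times Y\to(0,1)$. Let $W_0\defi V$, and let
$W_\gamma\defi Y\setminus V$ for $\gamma>0$.

A property holds for \emph{$\gamma$-almost all} $(w,d)\in Y\times D$ if it holds
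throughout $(W_\gamma\setminus N)\times D'$ for some countable $N\sbq Y$ and
some $\gamma$-large $D'$. This notion is preserved by countable conjunctions.
Define
\[
  G_0\defi V\times D,\qquad
  G_\gamma\defi(Y\setminus V)\times\widetilde D_\gamma\quad(0<\gamma\leq\beta).
\]
By Lemma~\ref{lem:sequences}(\ref{it:apart}) and the choice of the sets
$W_\gamma$, for all distinct $\gamma,\gamma'\leq\beta$,
\begin{equation}\label{eq:G}
  \text{$\gamma$-almost all pairs lie in $G_\gamma$, and
  $\gamma'$-almost all pairs lie outside $G_\gamma$.}
\end{equation}

The set of states is $S\defi Y\times Y\times D$. Let $\Sigma$ consist of the
sets $A\sbq S$ with the following two properties.
\begin{enumerate}
\item[(M1)] For all $v\in Y$ and $\gamma\leq\beta$ there is a set
  $A[v,\gamma]\in\Borel$ such that, for $\gamma$-almost all $(w,d)$,
  \[
    (v,w,d)\in A\iff w\in A[v,\gamma].
  \]
\item[(M2)] There are $Q\in\Borel\otimes\Borel$ and a countable $N\sbq Y$ such
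  that, for all $u,v\in Y\setminus N$ and $b\in D$,
  \[
    (u,v,b)\in A\iff(u,v)\in Q.
  \]
\end{enumerate}
Both properties are preserved by complements and countable unions, so $\Sigma$
is a $\sigma$-algebra. A thick subset of $Y$ remains thick after removing
countably many points. Hence $A[v,\gamma]$ is unique up to a null set, and we
may define
\begin{equation}\label{eq:kernel2}
  \tau\bigl((u,v,b),A\bigr)\defi
  h(u,v)\sum_{n\in\omega}\leb\bigl(A[v,b(n)]\cap Y_n\bigr).
\end{equation}

\begin{lemma}\label{lem:is-lmp2}
  $\lmp{T}(\beta)\defi(S,\Sigma,\tau)$ is an LMP. Two of its states are
  $R_0$-related if and only if they have the same first two coordinates.
\end{lemma}
\begin{proof}
  Up to null sets, the map $A\mapsto A[v,\gamma]$ preserves complements and
  countable unions. So $\tau((u,v,b),\cdot)$ is a measure of total mass
  $h(u,v)$.

  Two kinds of sets clearly belong to $\Sigma$. The first are the sets
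  $Q\times D$ with $Q\in\Borel\otimes\Borel$, for which (M1) is witnessed by the
  sections $Q_v\defi\{w\mid(v,w)\in Q\}$. The second are the arbitrary subsets
  of $Y\times N\times D$ with $N$ countable, for which (M1) and (M2) are
  witnessed by empty sets.

  Let $A\in\Sigma$, with $Q$ and $N$ as in (M2). If $v\notin N$, we can take
  $A[v,\gamma]=Q_v$ for every $\gamma$, and so
  \begin{equation}\label{eq:generic}
    \tau((u,v,b),A)=h(u,v)\cdot\leb(Q_v)\qquad(v\notin N).
  \end{equation}
  The right-hand side is a $\Borel\otimes\Borel$-measurable function of $(u,v)$.
  Therefore each set $\{s\mid\tau(s,A)>q\}$ differs from a set of the first kind
  by a set of the second kind. This proves that $\tau$ is a Markov kernel.

  If $A=Q\times D$, then \eqref{eq:generic} holds with $N=\emptyset$. So the
  sets of the first kind form a stable $\sigma$-algebra. Since $h$ is injective,
  Lemma~\ref{lem:R0} gives the description of $R_0$.
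\end{proof}

\begin{lemma}\label{lem:chain2}
  For every ordinal $\alpha$, the states $(u,v,b)$ and $(u',v',b')$ of
  $\lmp{T}(\beta)$ are $R_\alpha$-related if and only if $(u,v)=(u',v')$ and
  $b\equiv_\alpha b'$.
\end{lemma}
\begin{proof}
  We use induction on $\alpha$. The case $\alpha=0$ is Lemma~\ref{lem:is-lmp2},
  and the limit case is immediate. Assume the statement for $\alpha$. Since
  $R_{\alpha+1}\sbq R_0$, it is enough to consider two states $s=(u,v,b)$ and
  $s'=(u,v,b')$.

  Suppose that $b\equiv_{\alpha+1}b'$, and let $A\in\Sigma(R_\alpha)$. For each
  $n$, either $b(n)=b'(n)$ or both ordinals exceed $\alpha$. By
  \eqref{eq:kernel2}, to obtain $\tau(s,A)=\tau(s',A)$ it suffices to show that
  $A[v,\gamma]$ and $A[v,\gamma']$ differ by a null set whenever
  $\alpha<\gamma,\gamma'\leq\beta$. Choose a $\gamma$-large set and a
  $\gamma'$-large set witnessing (M1), together with a countable $N$ that works
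  for both. By Lemma~\ref{lem:sequences}(\ref{it:high}), these large sets
  contain sequences $d$ and $d'$, respectively, whose terms are all at least
  $\alpha$. Then $d\equiv_\alpha d'$, so $(v,w,d)\mathrel{R_\alpha}(v,w,d')$ for
  every $w$. For $w$ in the thick set $Y\setminus(V\cup N)$ we obtain
  \[
    w\in A[v,\gamma]\iff(v,w,d)\in A\iff(v,w,d')\in A\iff w\in A[v,\gamma'],
  \]
  as required. Hence $s\mathrel{R_{\alpha+1}}s'$.

  Suppose now that $b\not\equiv_{\alpha+1}b'$. By symmetry we may assume that,
  for some $n$, the ordinal $\gamma\defi b(n)$ satisfies $\gamma\leq\alpha$ and
  $\gamma\neq b'(n)$. Let
  \[
    A\defi\{(v,w,d)\mid w\in Y_n,\ (w,d)\in G_\gamma\}.
  \]
  This set satisfies (M2) with $N=\{v\}$ and $Q=\emptyset$. By \eqref{eq:G} it
  satisfies (M1), with $A[v,\gamma]=Y_n$ and with $A[v',\gamma']=\emptyset$ for
  all $(v',\gamma')\neq(v,\gamma)$. Membership in $G_\gamma$ is invariant under
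  $\equiv_\gamma$ in the second coordinate, and $\equiv_\alpha$ refines
  $\equiv_\gamma$. So $A$ is $R_\alpha$-closed by the inductive hypothesis.
  Finally,
  \[
    \tau(s,A)=h(u,v)\cdot\leb(Y_n)>0=\tau(s',A),
  \]
  and thus $(s,s')\notin R_{\alpha+1}$.
\end{proof}

\begin{theorem}\label{th:all}
  For every ordinal $\beta$, the one-label process $\lmp{T}(\beta)$ has at most
  $\max\{|\beta|,\nonN\}$ states, and $\Zh(\lmp{T}(\beta))=\beta$. In
  particular, the class of all LMPs has Zhou ordinal $\infty$.
\end{theorem}
\begin{proof}
  The number of states is $|Y|^2\cdot|D|$. Since $\equiv_\beta$ is the identity
  on $D$, Lemma~\ref{lem:chain2} shows that $R_\beta$ is the identity, and so
  $R_{\beta+1}=R_\beta$. If $\alpha<\beta$, then $\bar\alpha$ and $\bar\beta$
  are distinct $\equiv_\alpha$-related members of $D$. Hence
  $R_\alpha\neq R_\beta$.
\end{proof}

It follows that the two restrictions on cardinality found in
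Section~\ref{sec:iterates} are the only ones.

\begin{theorem}\label{th:spectrum}
  Let $\kappa$ be an infinite cardinal.
  \begin{enumerate}
  \item If $\kappa<\nonN$, every LMP with at most $\kappa$ states has Zhou
    ordinal $0$.
  \item If $\kappa\geq\nonN$, the Zhou ordinals of the LMPs with at most
    $\kappa$ states are exactly the ordinals less than $\kappa^+$. Each of them
    is attained by such a process with one label, which can be taken separable
    if $\kappa\leq\cont$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The first item follows from Proposition~\ref{prop:small}. The second follows
  from Lemma~\ref{lem:upper} and Theorems~\ref{th:main} and~\ref{th:all}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The ordinal $\Zh(\seplmp)$ is the regular cardinal $\cont^+$, and no additional
set-theoretic hypothesis is needed to attain any smaller ordinal. The paper
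\cite{MST} also asks for ways of passing from given processes to one whose Zhou
ordinal is the successor, or the supremum, of theirs. Theorem~\ref{th:main}
shows that a separable process with the desired ordinal exists for every
successor and for every supremum of at most $\cont$ such ordinals. It does so by
a direct construction, however, and not by a natural operation on the given
processes.

Although one formula defines all our separable kernels, the state spaces have to
vary. A separable space carries at most $\cont$ measurable real functions, and a
kernel is determined by its values on a countable generating algebra. Hence, up
to renaming labels, there are at most $\cont$ LMPs over each separable space.
Since $\cont^+$ is regular, the Zhou ordinals over any family of at most $\cont$
separable spaces are bounded below $\cont^+$. This applies in particular to the
projective sets of reals. We have not determined the supremum for that class,
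for example under the axiom of constructibility, nor the set of Zhou ordinals
that can occur over one given space.

\end{document}
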